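\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\re}{Re}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
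\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\setlength{\baselineskip}{1.2\baselineskip}
\title[Duality for tempered modules]{Duality and extensions for tempered modules of graded Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tempered modules of a graded affine Hecke algebra with an arbitrary finite root system and arbitrary complex parameters. We prove that each tempered block satisfies a Poincar\'e duality for $\mathrm{Ext}$-groups in its own dimension. The duality theorem of Chan and his vanishing theorem for discrete series are the two extreme cases. We then show that each tempered block is a block of a twisted graded Hecke algebra of that dimension, and we determine exactly the parameters for which all tempered blocks are twisted crossed products. For those parameters we compute all $\mathrm{Ext}$-groups between irreducible tempered modules.
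\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\HH$ be the graded affine Hecke algebra \cite{Lu} attached to a finite root system $R$ in a space $V$ of dimension $n$, a set $\Pi$ of simple roots and a parameter function $k$. Chan \cite{Ch} proved two theorems which hold for every $R$, crystallographic or not, and every complex $k$. The first gives a perfect pairing
\begin{equation} \label{eq chan}
\Ext^{n-i}_{\HH}(Y,\DD X)\times \Ext^i_{\HH}(X,Y)\rightarrow \CC
\end{equation}
for finite-dimensional modules, where $\DD$ is an involution of Aubert type. The second says that there are no higher extensions between a tempered module and a discrete series.

The pairing (\ref{eq chan}) is related to the duality of Schneider--Stuhler for $p$-adic groups \cite{SS,NP} and to the Frobenius property of $\HH$ over its center \cite{BGS}. The strongest known result in the direction of the second theorem is due to Opdam--Solleveld \cite{OS2}. For affine Hecke algebras with positive parameters, they express all extensions of irreducible tempered modules through $R$-groups. Their proof rests on the Schwartz algebra \cite{DO,Me,OS}, and so requires a crystallographic root system and real $k$. An analogue for graded Hecke algebras is suggested in \cite[Section 1.1]{Ch2}; see \cite{CZ} for a recent account of the subject.

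In this paper we show that the two theorems of Chan are the ends of a family of dualities, in dimensions ranging from $n$ down to $0$. We then use these dualities to determine the category of tempered modules for all $R$ and $k$.

\subsection{}
Let $W$ be the reflection group of $R$. By a {\it charge} we mean any $W$-equivariant map $\xi$ from the space of weights to its real form. A finite-dimensional module is {\it $\xi$-tempered} if $\xi$ sends each of its weights to a non-positive combination of simple roots. The charge $\xi=\re$ gives the usual tempered modules, and $\xi=0$ gives all finite-dimensional modules. A {\it discrete pair} $(J,\delta)$ consists of $J\subset \Pi$ and an irreducible module $\delta$ of the parabolic subalgebra $\HH_J$ whose weights are sent by $\xi$ to strictly negative combinations of $J$.

\begin{theorem}[Proposition \ref{prop blocks}, Theorem \ref{thm duality}] \label{thm A}
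Let $R$, $k$ and $\xi$ be arbitrary. The category of $\xi$-tempered modules is a direct sum of blocks $\cT_{\fb}$, indexed by the association classes $\fb$ of discrete pairs, and all $\Ext_{\HH}$-groups between different blocks vanish. Let $(J,\delta)\in\fb$ and $d=n-|J|$.
\begin{enumerate}
\item There is an exact autoequivalence $\DD_{\xi}$ of $\cT_{\fb}$ such that, for $X,Y\in\cT_{\fb}$, the Yoneda product and a linear functional give a perfect pairing
\[ \Ext^{d-i}_{\HH}(Y,\DD_{\xi}X)\times\Ext^i_{\HH}(X,Y)\rightarrow \Ext^d_{\HH}(X,\DD_{\xi}X)\rightarrow\CC . \]
\item $\Ext$-groups computed in $\cT_{\fb}$ agree with $\Ext_{\HH}$. In particular, $\cT_{\fb}$ has homological dimension exactly $d$.
\end{enumerate}
\end{theorem}

For $\xi=0$ we have $d=n$ and $\DD_\xi=\DD$, which is (\ref{eq chan}). The case $\xi=\re$, $d=0$ is the vanishing theorem for discrete series. We use (\ref{eq chan}) in the proof.

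Theorem \ref{thm A} leads to an explicit algebra describing $\cT_{\fb}$, for every charge (Corollary \ref{cor model}). For the usual tempered modules we identify this algebra.

\begin{theorem}[Theorem \ref{thm hecke}] \label{thm B}
Let $R$ and $k$ be arbitrary and let $\xi=\re$. Then $\cT_{\fb}$ is equivalent to the category of finite-dimensional modules, with a fixed generalized central character, of a twisted graded Hecke algebra $\HH'\rtimes\CC[\Gamma,\kappa]$ on a space of dimension $d$. The equivalence preserves all $\Ext$-groups.
\end{theorem}

We say that a block is {\it of $R$-group type} if it is equivalent to the category of finite-dimensional modules of $\widehat S(E)\rtimes\CC[\fR,\kappa]$. Here $\fR$ is a finite subgroup of $GL(E)$, $\kappa$ is a $2$-cocycle, and $\widehat S(E)$ is the completion of the symmetric algebra at $0$. The irreducible objects $X_\rho$ of such a block are indexed by the irreducible $\CC[\fR,\kappa]$-modules $\rho$.

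\begin{theorem}[Theorem \ref{thm R}, Corollary \ref{cor ext}] \label{thm C}
Let $\xi=\re$. All tempered blocks of $\HH$ are of $R$-group type if and only if
\begin{equation} \label{eq star}
k_\alpha\notin \ii\RR\setminus\{0\}\ \mbox{ for every $\alpha\in\Pi$ with at least two neighbours in the Coxeter graph.}
\end{equation}
In that case $\dim E=d$, $\DD_{\xi}X_\rho\cong X_{\wedge^dE\otimes\rho}$, and
\[ \Ext^i_{\HH}(X_\rho,X_{\rho'})\cong\Hom_{\CC[\fR,\kappa]}(\wedge^iE\otimes\rho,\rho') . \]
\end{theorem}

Thus the formula of Opdam--Solleveld holds for all finite reflection groups and all complex parameters satisfying (\ref{eq star}). For non-real $k$, a module induced from a discrete pair need not be semisimple, and $\fR$ can be larger than the stabilizer of the pair (Example \ref{ex B2}). When (\ref{eq star}) fails, we obtain the reduction in Theorem \ref{thm B} but no closed formula. We do not know whether Theorem \ref{thm B} holds for every charge.

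\subsection{}
We indicate the origin of the methods. The proof of Theorem \ref{thm A} follows the pattern of Bernstein \cite{Be} and Aubert \cite{Au}, with discrete modules in place of cuspidal ones, and with the tempered constant terms used in \cite{DO} in place of Jacquet modules. In type $A$, modules tempered for a charge correspond to face cuspidal modules of KLR algebras, which McNamara--Tingley \cite{MT} describe by smaller KLR algebras. Describing a block by intertwining operators on a projective generator is the method of Heiermann \cite{He} and Solleveld \cite{So} for Bernstein blocks. Our description by conditions in codimension one is in the spirit of \cite{GKV}. For crystallographic $R$, real $k$ and $\xi=\re$, our conclusions are the graded counterparts of results in \cite{OS,OS2}. The proofs here use neither unitarity nor a classification of discrete series.

\subsection{}
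Section \ref{s prelim} fixes notation and recalls results from \cite{Ch}. Section \ref{s trunc} truncates the Ind-Res resolution, and Section \ref{s dual} proves the duality. Section \ref{s end} computes the algebra of a block. Sections \ref{s hecke} and \ref{s ext} prove Theorems \ref{thm B} and \ref{thm C}.

\section{Preliminaries} \label{s prelim}

\subsection{Graded affine Hecke algebras}
Let $R$ be a reduced root system in a Euclidean space $V_0$ of dimension $n$. It need not be crystallographic or span $V_0$. Put $V=\CC\otimes_{\RR}V_0$. We extend the inner product $\langle\,,\rangle$ bilinearly and use it to identify $V$ with its dual. Let $w_0$ be the longest element of $W$, and let $k:R\rightarrow\CC$ be $W$-invariant. The algebra $\HH=\HH(k)$ is $\CC[W]\otimes S(V)$ as a vector space. Both factors are subalgebras, and
\[ t_{s_\alpha}v-s_\alpha(v)t_{s_\alpha}=k_\alpha\langle v,\alpha^\vee\rangle \qquad (\alpha\in\Pi,\ v\in V). \]
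The center is $S(V)^W$. Two finite-dimensional modules with no central character in common have no nonzero $\Ext$-groups. We write $X_\lambda$ for the generalized $S(V)$-weight space of $X$ of weight $\lambda\in V$.

The anti-involution $v\mapsto v$, $t_w\mapsto t_w^{-1}$ makes the linear dual of $X$ a module $X^\bullet$ with the same weights. Up to the end of Section \ref{s dual} all modules are finite-dimensional, but $\Ext_\HH$ is always taken in the category of all modules.

\subsection{Parabolic induction} \label{ss ind}
For $J\subset\Pi$, let $V_J$ be the span of $J$, $V^J$ its orthogonal complement, $R_J=R\cap V_J$, and $W_J$ the reflection group of $R_J$. The subalgebra generated by $W_J$ and $V$ is $\HH_J=\HH_J^{ss}\otimes S(V^J)$, where $\HH_J^{ss}$ is the graded Hecke algebra of $R_J\subset V_J$. Put $W^J=\{w: wJ\subset R^+\}$. For an $\HH_J$-module $U$,
\[ \Ind_JU=\HH\otimes_{\HH_J}U=\bigoplus_{w\in W^J}t_w\otimes U . \]
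The filtration by the length of $w$ is $S(V)$-stable, and $t_w\otimes U_\lambda$ has weight $w\lambda$ in the associated graded module. We have
\[ \Ext^i_\HH(\Ind_JU,Y)=\Ext^i_{\HH_J}(U,Y),\qquad \Hom_\HH(Y,(\Ind_JU^\bullet)^\bullet)=\Hom_{\HH_J}(Y,U). \]

If $wJ=K\subset\Pi$, then $w$ induces an isomorphism $\HH_J\rightarrow\HH_K$, which carries $U$ to an $\HH_K$-module $wU$. For any $K\subset \Pi$, order the double cosets $W_KwW_J$ by the length of their minimal elements. This gives the {\it Mackey filtration} of $\Ind_JU$ by $\HH_K$-submodules. When $wJ=K$, the subquotient belonging to $w$ is $wU$.

\subsection{Results of Chan}
Let $C(X)$ be the Ind-Res complex, with
\[ C^j(X)=\bigoplus_{|J|=j}\Ind_JX \qquad (0\leq j\leq|\Pi|). \]
Its differential is the alternating sum of the natural maps $\Ind_JX\rightarrow\Ind_{K}X$ for $J\subset K$. The functor $\DD$ of \cite{Ch} is exact, and the weights of $\DD X$ are the $w_0\lambda$ for $\lambda$ a weight of $X$.

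\begin{theorem} \label{thm chan}
\begin{enumerate}
\item \cite[Theorems 4.15, 5.7]{Ch} The Yoneda product and a functional $\mathscr D_X$ on $\Ext^n_\HH(X,\DD X)$ give a natural perfect pairing (\ref{eq chan}).
\item \cite[Section 6]{Ch} $H^0(C(X))\cong\DD X$ naturally, and $H^j(C(X))=0$ for $j>0$.
\item \cite[Proposition 8.1]{Ch} The number $\sum_i(-1)^i\dim\Ext^i_\HH(X,Y)$ depends only on the restrictions of $X$ and $Y$ to $W$.
\item \cite[Corollary 8.2]{Ch} If $R$ spans $V$, there are finitely many irreducible discrete series.
\end{enumerate}
\end{theorem}

\subsection{Intertwining elements} \label{ss phi}
The action of $\HH$ on $\HH\otimes_{\CC[W]}\CC=S(V)$ gives the standard embedding into $\Frac S(V)\rtimes W$, with
\begin{equation} \label{eq embed}
t_{s_\alpha}=1+(1-k_\alpha\alpha^{-1})(s_\alpha-1) .
\end{equation}
Put $\phi_w=\prod_{\beta>0,\,w^{-1}\beta<0}(1-k_\beta\beta^{-1})\,w$. This is the product of the elements $\phi_{s_\alpha}=t_{s_\alpha}-k_\alpha\alpha^{-1}$ along a reduced word. Hence $\phi_w=t_w+\sum_{u<w}t_up_u$, where the denominators of the rational functions $p_u$ are products of roots $\alpha>0$ with $w\alpha<0$. The definition also gives
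\begin{equation} \label{eq phi}
\phi_{w^{-1}}\phi_w=\prod_{\alpha>0,\,w\alpha<0}(1-k_\alpha^2\alpha^{-2}),\qquad \phi_wh=w(h)\phi_w \quad (wJ\subset\Pi,\ h\in\HH_J).
\end{equation}

\section{Truncated Ind-Res resolution} \label{s trunc}

In this section, we cut the Ind-Res resolution down to a complex of tempered modules. We fix a {\it charge}, that is, a $W$-equivariant map of sets $\xi:V\rightarrow V_0$.

\subsection{Tempered modules for a charge}

\begin{definition}
An $\HH_J$-module is {\it $\xi$-tempered} if each of its weights $\lambda$ satisfies
\[ \xi(\lambda)=\sum_{\alpha\in J}a_\alpha\alpha,\qquad a_\alpha\leq0 . \]
We then put $\supp\lambda=\{\alpha: a_\alpha<0\}$. The module is {\it discrete} if moreover $\supp\lambda=J$ for all weights. Let $\cT$ be the category of $\xi$-tempered $\HH$-modules. For $X\in\cT$, put
\[ r_JX=\bigoplus_{\supp\lambda\subset J}X_\lambda . \]
\end{definition}

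The image of $\xi(\lambda)$ in $V/V_J$ depends only on $W_J\lambda$. Hence $r_JX$ is a sum of generalized eigenspaces of the center of $\HH_J$. It is an $\HH_J$-direct summand of $X$, it is $\xi$-tempered, and $r_J$ is exact. If $\xi=\re$ and $R$ spans $V$, the discrete $\HH$-modules are the discrete series.

\begin{lemma} \label{lem supp}
Let $U$ be a $\xi$-tempered $\HH_J$-module. Then $\Ind_JU\in\cT$. For a weight $\lambda$ of $U$ and $w\in W^J$, we have $|\supp w\lambda|\geq|\supp\lambda|$. Equality holds only if $\supp w\lambda=w(\supp\lambda)$.
\end{lemma}

\begin{proof}
Put $I=\supp\lambda$. Then $\xi(w\lambda)=\sum_{\alpha\in I}a_\alpha w\alpha$, and the roots $w\alpha$ are positive. So $\Ind_JU\in\cT$, and $K=\supp w\lambda$ is the smallest set with $wI\subset V_K$. Thus $|K|\geq|I|$. If equality holds, then $wR_I^+=R_K^+$, and so $wI=K$.
\end{proof}

\subsection{The truncated complex}
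For $X\in\cT$, the modules
\[ C_\xi^j(X)=\bigoplus_{|J|=j}\Ind_Jr_JX \]
form a subcomplex $C_\xi(X)$ of $C(X)$, because $r_JX\subset r_KX$ for $J\subset K$. Its terms lie in $\cT$.

\begin{proposition} \label{prop trunc}
For $X,Y\in\cT$, the inclusion $C_\xi(X)\subset C(X)$ induces isomorphisms of hyperext groups
\[ \Ext^j_\HH(Y,C_\xi(X))\cong\Ext^j_\HH(Y,\DD X) \qquad (j\in\mathbb Z). \]
\end{proposition}

\begin{proof}
By Theorem \ref{thm chan}(2), it suffices to show that $\Ext^*_\HH(Y,\Ind_JU)=0$ for $U=X/r_JX$. By Theorem \ref{thm chan}(1), this space is dual to
\[ \Ext^*_\HH(\Ind_JU,\DD Y)=\Ext^*_{\HH_J}(U,\DD Y). \]
Consider the image of $\xi(\lambda)$ in $V/V_J$. For a weight of $U$, it is a nonzero non-positive combination of $\Pi\setminus J$. For a weight of $\DD Y$, it is a non-negative combination. So $U$ and $\DD Y$ have no $\HH_J$-central character in common.
\end{proof}

\subsection{Discrete modules split off}
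A {\it discrete pair} $(J,\delta)$ consists of $J\subset \Pi$ and an irreducible discrete $\HH_J$-module $\delta$. Write $\delta=\sigma\otimes\CC_\nu$, with $\sigma$ an irreducible $\HH_J^{ss}$-module and $\nu\in V^J$. For a $\xi$-tempered $\HH_J$-module $U$, let $U^\nu$ be the generalized $\nu$-eigenspace of $S(V^J)$, and put
\[ M_\delta(U)=\Hom_{\HH_J^{ss}}(\sigma,U^\nu). \]
For $Y\in\cT$ we write $M_\delta(Y)$ for $M_\delta(r_JY)$.

\begin{lemma} \label{lem split}
\begin{enumerate}
\item $\Ext^i_{\HH_J^{ss}}(\sigma,U^\nu)=\Ext^i_{\HH_J^{ss}}(U^\nu,\sigma)=0$ for $i>0$.
\item $M_\delta$ is exact, and $U\cong(\sigma\otimes M_\delta(U))\oplus U'$, where $\delta$ is not a composition factor of $U'$. If $\delta$ is a composition factor of $U$, then it is both a submodule and a quotient.
\item For $Y\in\cT$ and an $S(V^J)$-module $Q$ supported at $\nu$,
\[ \Ext^i_\HH(\Ind_J(\sigma\otimes Q),Y)\cong\Ext^i_{S(V^J)}(Q,M_\delta(Y)). \]
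\end{enumerate}
\end{lemma}

\begin{proof}
The map sending $\gamma\in V_J$ to the $V_J$-component of $\xi(\gamma+\nu)$ is a charge for $\HH_J^{ss}$. For this charge $\sigma$ is discrete and $U^\nu$ is tempered. The truncated complex of $\sigma$ is $\sigma$, placed in degree $|J|=\dim V_J$. By Theorem \ref{thm chan}(1) and Proposition \ref{prop trunc}, $\Ext^i(\sigma,U^\nu)$ is dual to $\Ext^{-i}(U^\nu,\sigma)$, which vanishes for $i>0$. Applying this to the $\bullet$-duals completes (1).

By (1), $M_\delta$ is exact, and $U^\nu$ is the direct sum of a multiple of $\sigma$ and an $\HH_J^{ss}$-module not involving $\sigma$. This decomposition is canonical, hence $S(V^J)$-stable, which gives (2). The left side of (3) is $\Ext^i_{\HH_J}(\sigma\otimes Q,(r_JY)^\nu)$, by central characters. The spectral sequence with terms $\Ext^p_{S(V^J)}(Q,\Ext^q_{\HH_J^{ss}}(\sigma,(r_JY)^\nu))$ converges to it, and collapses by (1).
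\end{proof}

\section{Duality for $\mathrm{Ext}$-groups of tempered modules} \label{s dual}

In this section, we decompose $\cT$ and prove Theorem \ref{thm A}.

\subsection{Blocks}
The discrete pairs $(wJ,w\delta)$ with $wJ\subset\Pi$ are said to be {\it associate} to $(J,\delta)$. A discrete pair $(J,\delta)$ {\it occurs} in $X\in\cT$ if $\delta$ is a composition factor of $r_JX$. If $J$ is minimal with $r_JX\neq0$, then $r_JX$ is discrete. So some pair occurs in every nonzero $X$.

For an association class $\fb$, let $\cT_\fb$ be the Serre subcategory of modules in which only pairs from $\fb$ occur. We call it a {\it block}. If $(J,\delta)\in\fb$ and $0\neq X\in\cT_\fb$, then
\begin{equation} \label{eq min}
|J|=\min\{|\supp\lambda| : X_\lambda\neq0\}.
\end{equation}

\begin{proposition} \label{prop blocks}
\begin{enumerate}
\item $\Ind_J\delta\in\cT_\fb$ for $(J,\delta)\in\fb$. For $X\in\cT_\fb$, the terms of $C_\xi(X)$ lie in $\cT_\fb$.
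\item $\cT=\bigoplus_\fb\cT_\fb$, and all $\Ext_\HH$-groups between different blocks vanish.
\item For $X,Y\in\cT_\fb$, the map from the Yoneda group $\Ext^i_{\cT_\fb}(X,Y)$ to $\Ext^i_\HH(X,Y)$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $(K,\delta')$ occurs in $\Ind_J\delta$. Lemma \ref{lem supp} gives $|K|\geq|J|$. By Lemma \ref{lem split}(2), $\delta'$ is an $\HH_K$-quotient of $\Ind_J\delta$. So there is a nonzero map $\Ind_J\delta\rightarrow(\Ind_K\delta'^\bullet)^\bullet$. The target then has a weight with support $J$, and Lemma \ref{lem supp} gives $|J|\geq|K|$. By the case of equality in that lemma, the Mackey filtration of $r_K\Ind_J\delta$ has only the subquotients $w\delta$ with $wJ=K$. Hence $(K,\delta')\in\fb$.

By Lemma \ref{lem split}(2), an irreducible module in which $(J,\delta)$ occurs is a quotient of $\Ind_J\delta$. So every irreducible object of $\cT$ lies in a block. Apply the same remark to $\HH_K$ and a composition factor $U$ of $r_KX$, with $X\in\cT_\fb$. It shows that $\Ind_KU$ is a quotient of $\Ind_J\delta$ for a pair occurring in $X$. This proves (1).

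Let $\fm_\nu\subset S(V^J)$ be the maximal ideal of $\nu$, and put $P_{\delta,N}=\Ind_J(\sigma\otimes S(V^J)/\fm_\nu^N)\in\cT_\fb$. For $Y\in\cT$, Lemma \ref{lem split}(3) identifies $\varinjlim_N\Ext^i_\HH(P_{\delta,N},Y)$ with the local cohomology of the torsion module $M_\delta(Y)$. Thus
\begin{equation} \label{eq limit}
\varinjlim_N\Hom_\HH(P_{\delta,N},Y)=M_\delta(Y),\qquad \varinjlim_N\Ext^i_\HH(P_{\delta,N},Y)=0\quad(i>0).
\end{equation}
Every $X\in\cT_\fb$ is a quotient of a finite sum of modules $P_{\delta,N}$ with $(J,\delta)\in\fb$. Indeed, by (\ref{eq limit}), no pair occurs in the quotient of $X$ by the sum of their images.

If $Y$ lies in another block, then $\Ext^*_\HH(P_{\delta,N},Y)=0$ by Lemma \ref{lem split}(3). Dimension shifting gives $\Ext^*_\HH(X,Y)=0$, and (2) follows. If $Y\in\cT_\fb$, then by (\ref{eq limit}) each class in $\Ext^i_\HH(X,Y)$ with $i>0$ is killed by an epimorphism onto $X$ in $\cT_\fb$. So $\Ext^*_\HH(-,Y)$ is a universal $\delta$-functor on $\cT_\fb$, which is (3).
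\end{proof}

\subsection{The dualizing functor}
Fix $\fb$. Let $e$ be the common cardinality of the sets $J$ in $\fb$, and put $d=n-e$.

\begin{lemma} \label{lem exact}
For $X\in\cT_\fb$, we have $H^j(C_\xi(X))=0$ unless $j=e$.
\end{lemma}

\begin{proof}
The terms of degree $j<e$ vanish by (\ref{eq min}). Filter each $\Ind_Jr_JX$ by length, as in Section \ref{ss ind}. This is a filtration by complexes of $S(V)$-modules. For $J\subset K$ and $w\in W^J\setminus W^K$, the element $t_w\otimes x$ drops in the filtration when it is mapped to $\Ind_Kr_KX$.

The associated graded complex is therefore a direct sum over pairs $(w,\lambda)$. The summand for $(w,\lambda)$ has weight $w\lambda$, and it has one copy of $X_\lambda$ in degree $|J|$ for each $J$ with
\[ \supp\lambda\subset J\subset\{\alpha\in\Pi: w\alpha>0\}. \]
This is the complex of a cube of identity maps. It is acyclic unless the two outer sets coincide. So every weight of $H^j(C_\xi(X))$ has the form $w\lambda$ with $|\supp\lambda|=j$ and $w(\supp\lambda)\subset R^+$. By Lemma \ref{lem supp}, its support has at least $j$ elements. Since $H^j(C_\xi(X))\in\cT_\fb$, equation (\ref{eq min}) shows that this module is zero for $j>e$.
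\end{proof}

\begin{definition}
For $X\in\cT_\fb$, put $\DD_\xi X=H^e(C_\xi(X))$.
\end{definition}

By Lemma \ref{lem exact}, $\DD_\xi$ is an exact functor from $\cT_\fb$ to itself.

\subsection{Duality theorem}

\begin{theorem} \label{thm duality}
Let $R$, $k$ and $\xi$ be arbitrary, and let $X\in\cT_\fb$. There is a functional on $\Ext^d_\HH(X,\DD_\xi X)$ whose composite with the Yoneda product is a natural perfect pairing
\[ \Ext^{d-i}_\HH(Y,\DD_\xi X)\times\Ext^i_\HH(X,Y)\rightarrow\CC \]
for all $Y\in\cT_\fb$ and $i\in\mathbb Z$. The functor $\DD_\xi$ is an autoequivalence of $\cT_\fb$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem exact}, $C_\xi(X)\cong\DD_\xi X[-e]$ in the derived category. So the inclusion into $C(X)$ is a class $c_X\in\Ext^e_\HH(\DD_\xi X,\DD X)$. By Proposition \ref{prop trunc}, composition with $c_X$ is an isomorphism
\[ \Ext^{d-i}_\HH(Y,\DD_\xi X)\rightarrow\Ext^{n-i}_\HH(Y,\DD X). \]
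By Theorem \ref{thm chan}(1), the functional $\eta\mapsto\mathscr D_X(c_X\circ\eta)$ has the required property.

Using the pairing twice gives $\dim\Hom(X,Y)=\dim\Hom(\DD_\xi X,\DD_\xi Y)$. So the exact functor $\DD_\xi$ kills no nonzero object. It is therefore faithful, and then fully faithful. The operation $\bullet$ commutes with every $r_J$, so it maps $\cT_\fb$ to a block with the same $d$. Hence $\DD'Y=(\DD_\xi(Y^\bullet))^\bullet$ is also a fully faithful functor on $\cT_\fb$, and
\[ \Hom(\DD'Y,X)\cong\Ext^d(Y^\bullet,X^\bullet)^*\cong\Ext^d(X,Y)^*\cong\Hom(Y,\DD_\xi X). \]
Adjoint functors which are both fully faithful are equivalences.
\end{proof}

\begin{corollary} \label{cor top}
Let $X,Y\in\cT$ be irreducible, and let $d=n-\min\{|\supp\lambda|:X_\lambda\neq0\}$. Then $\Ext^i_\HH(X,Y)=0$ for $i>d$. The group $\Ext^d_\HH(X,Y)$ is one-dimensional if $Y\cong\DD_\xi X$, and zero otherwise. \qed
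\end{corollary}

\section{The algebra of a block} \label{s end}

In this section, we compute the endomorphism algebra of a projective generator of $\cT_\fb$. The charge is still arbitrary. Fix $(J,\delta)\in\fb$, write $\delta=\sigma\otimes\CC_\nu$, and fix a weight $\gamma\in V_J$ of $\sigma$.

\subsection{A projective generator} \label{ss gen}
Put $L=V^J$ and $L_0=L\cap V_0$. Let $\cS$ be the completion of $S(L)$ at $\nu$, with maximal ideal $\fm$ and fraction field $\cK$. The group
\[ G=\{w\in W: wJ=J,\ w\delta\cong\delta\} \]
acts faithfully on $L_0$ and fixes $\nu$, so it acts on $\cS$.

Let $\Sigma$ be the set of hyperplanes of $L_0$ cut out by the roots outside $R_J$. For each chamber $C$ of $\Sigma$, there is a unique $w\in W$ such that $wJ\subset\Pi$ and $wC$ is dominant. Every $w$ with $wJ\subset\Pi$ arises exactly once. Put
\[ P_C=\Ind_{wJ}w(\sigma\otimes\cS). \]
This is an $(\HH,\cS)$-bimodule, free of finite rank over $\cS$. By (\ref{eq limit}), $\Hom_\HH(P_C,Y)=M_{w\delta}(Y)$ for $Y\in\cT_\fb$.

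Let $B=\End_\HH(\bigoplus_CP_C)$, and let $\mathfrak n$ be the maximal ideal of $S(V)^W$ at $\gamma+\nu$. Then $\bigoplus_CP_C/\mathfrak n^NP_C$ is a projective generator for the objects of $\cT_\fb$ killed by $\mathfrak n^N$. Its endomorphism algebra is $B/\mathfrak n^NB$, because the functors $M_{w\delta}$ are exact. Hence $\cT_\fb$ is equivalent to the category of finite-dimensional right $B$-modules.

The algebra $B$ is finite over the completion of $S(V)^W$ at $\mathfrak n$. For an algebra finite over a central Noetherian ring, the Artin--Rees lemma shows that $\Ext$-groups of finite length modules can be computed among finite length modules. So Theorem \ref{thm A} implies that {\it $B$ has global dimension $d$}.

\subsection{The $\mu$-functions}
For $H\in\Sigma$, choose a unit normal $a_H\in L_0$ and put $x_H=a_H-\langle a_H,\nu\rangle\in\fm$. Let $R_H=R\cap(V_J+\CC a_H)$, and define
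\begin{equation} \label{eq mu}
\mu_H(z)=\prod_{\alpha\in R_H^+\setminus R_J}\left(1-\frac{k_\alpha^2}{\langle\alpha,\gamma+za_H\rangle^2}\right).
\end{equation}
This rational function depends on $\gamma$ only through $W_J\gamma$. Let $m_H$ be its order of vanishing at $z=\langle a_H,\nu\rangle$.

\begin{lemma} \label{lem even}
The function $\mu_H$ is even, and $\mu_{gH}=\mu_H$ for $g\in G$.
\end{lemma}

\begin{proof}
Let $w_J$ be the longest element of $W_J$. Twist $\sigma$ by the automorphism $v\mapsto-w_Jv$, $t_w\mapsto t_{w_Jww_J}$ of $\HH_J^{ss}$, and call the result $\sigma'$. It has the same restriction to $W_J$ as $\sigma$. By Theorem \ref{thm chan}(3) and Lemma \ref{lem split}(1), the Euler characteristic of $\Ext^*(\sigma,\sigma')$ is $1$. So the central characters agree, which means that $-\gamma\in W_J\gamma$. This gives the first assertion. The second follows from $g\gamma\in W_J\gamma$.
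\end{proof}

\subsection{Blocks of dimension one}
Suppose that $R$ spans $V$ and $d=1$. Then $\Sigma$ has one element, and we drop the index $H$. We have $\cS=\CC[[x]]$. The two chambers correspond to $1$ and to the longest element $w$ of $W^J$. Let $P$ and $P'$ be the corresponding modules. By (\ref{eq phi}), the formulas $h\otimes u\mapsto h\phi_w\otimes u$ and $h\otimes u\mapsto h\phi_{w^{-1}}\otimes u$ define bimodule maps
\[ I':P'\otimes_\cS\cK\rightarrow P\otimes_\cS\cK,\qquad I:P\otimes_\cS\cK\rightarrow P'\otimes_\cS\cK, \]
and both composites equal $\mu=\mu_H(a_H)\in\cK$.

\begin{lemma} \label{lem rank one}
\begin{enumerate}
\item If $G=1$, then $m\in\{0,1\}$. The maps $I,I'$ restrict to maps between $P$ and $P'$, and neither is divisible by $x$.
\item If $G=\{1,w\}$, then $m\in\{0,-2\}$ and $P\cong P'$ as bimodules. There is a $w$-semilinear $\HH$-automorphism of $P$ whose reduction modulo $x$ is the identity if $m=-2$, and is not a scalar if $m=0$.
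\end{enumerate}
\end{lemma}

\begin{proof}
The top quotient in the Mackey filtration of $P$ is $w(\sigma\otimes\cS)$. Since $M_{w\delta}$ is exact, taking the coefficient of $t_w$ gives a surjection $\Hom_\HH(P',P)\rightarrow\cS$. After extension to $\cK$, it sends $I'$ to $1$. Its kernel is zero if $G=1$. Otherwise the kernel is $\cS\iota$, where $\iota:P'\rightarrow P$ is the semilinear isomorphism induced by $w\delta\cong\delta$. By Section \ref{ss gen}, $B$ is hereditary.

Let $G=1$. Then $\Hom_\HH(P',P)=\cS I'$, and by symmetry $\Hom_\HH(P,P')=\cS I$. The Mackey filtration also gives $\End_\HH(P)=\End_\HH(P')=\cS$. So $m\geq0$ and
\[ B\cong\begin{pmatrix}\cS&\cS\\x^m\cS&\cS\end{pmatrix}. \]
This order is hereditary only for $m\leq1$.

Let $G=\{1,w\}$, and put $T=I'\iota^{-1}$. Then $Tx=-xT$. After rescaling $\iota$ we have $T^2=\mu$, by (\ref{eq phi}) and Schur's lemma. In particular $m$ is even. By the first paragraph,
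\[ \End_\HH(P)=\cS\oplus\cS(T-b) \]
for some $b\in\cK$. This algebra is Morita equivalent to $B$. It contains $x(T-b)+(T-b)x=-2bx$, so we may take $b=c/x$ with $c\in\CC$. It then contains $(T-b)^2=\mu+c^2x^{-2}$.

If $c\neq0$, it follows that $m=-2$. The endomorphism $c^{-1}xT=1+c^{-1}x(T-b)$ is the required automorphism, and $xI'$ is an isomorphism.

If $c=0$, then $m\geq0$. If $m$ were positive, $\End_\HH(P)$ would be a local ring in which $x$ and $T$ are independent modulo the square of the radical. The radical would then not be free of rank one, contrary to heredity. So $m=0$, and $T$ and $I'$ are isomorphisms. Since $1,T$ is a basis of $\End_\HH(P)$, the map $T$ is not a scalar modulo $x$.
\end{proof}

\subsection{Crossing walls} \label{ss walls}
We return to arbitrary $d$. Let $C,C'$ be chambers with a common wall in $H$, and let $w,w'$ be the corresponding elements. Both send this wall to the same dominant facet, whose stabilizer is $W_K$ with $|K|=|J|+1$. Thus $wJ,w'J\subset K$ and $w'w^{-1}\in W_K$.

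Apply Lemma \ref{lem rank one} to $\HH_K^{ss}$, with the charge induced as in the proof of Lemma \ref{lem split}. The two modules of that lemma give $P_C$ and $P_{C'}$, by extension of scalars from $\CC[[x_H]]$ to $\cS$ and induction to $\HH$. The function there is $\mu_H$, and the group there is conjugate by $w$ to the pointwise stabilizer of $H$ in $G$. Consequently
\begin{equation} \label{eq orders}
m_H\in\{1,0,-2\},\quad \mbox{and if $m_H=-2$ then the reflection $s_H$ of $L_0$ lies in $G$.}
\end{equation}
Define
\[ \Phi=\{H\in\Sigma: m_H=1\},\qquad G_0=\langle s_H: m_H=-2\rangle . \]
By Lemma \ref{lem even}, $\Phi$ is $G$-stable and the listed generators of $G_0$ are stable under conjugation by $G$. So they are all the reflections in $G_0$. We have $G=G_0\rtimes\Gamma$, where $\Gamma$ is the stabilizer of a chamber of $G_0$.

Since $\mu_H$ is even, $\langle a_H,\nu\rangle\neq0$ for $H\in\Phi$. Choose a real combination $y$ of $\re\nu$ and $\mathrm{Im}\,\nu$ which lies on no $H\in\Phi$. It is fixed by $G$. Choose the signs so that $\langle a_H,y\rangle>0$ for $H\in\Phi$. Then $G$ permutes the $x_H$ with $H\in\Phi$, and no $H\in \Phi$ is the mirror of a reflection in $G$. Put
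\[ F=\prod_{H\in\Phi}x_H,\qquad f_C=\prod_{H\in\Phi,\ a_H<0\text{ on }C}x_H,\qquad \mathcal F=\{f_C: C \mbox{ a chamber}\}. \]
The set $\mathcal F$ is $G$-stable and contains $1$ and $F$. The bimodules $P_C$ have the following properties.
\begin{enumerate}
\item[(P1)] $\Hom_\HH(P_C,P_{C'})$ has rank $|G|$ over $\cS$, acting on the target.
\item[(P2)] For $g\in G$ there is a $g$-semilinear $\HH$-isomorphism $P_C\rightarrow P_{gC}$.
\item[(P3)] Let $C,C'$ be adjacent along $H$. If $H\notin\Phi$, then $P_C\cong P_{C'}$ as bimodules. If $H\in\Phi$, there are bimodule maps in both directions, neither divisible by $x_H$, whose composites are $x_H$ times a unit.
\item[(P4)] Let $s\in G$ be a reflection with root $a$. For some $C$ with $f_C=1$, there is an $s$-semilinear $\HH$-automorphism of $P_C$ whose reduction modulo $a$ is the identity if $s\in G_0$, and is not multiplication by an element of $\cS$ if $s\notin G_0$.
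\end{enumerate}
Property (P1) follows from the Mackey filtration and the exactness of the $M_{w\delta}$. Property (P2) follows from $g\delta\cong\delta$. Properties (P3) and (P4) follow from Lemma \ref{lem rank one}. For (P4), note that the mirror of $s$ lies in $\Sigma$, since $G$ acts freely on chambers. It contains $y$, and we take $C$ adjacent to it at a generic point near $y$.

\subsection{The endomorphism algebra} \label{ss model}
Put $Z=\cS^{G_0}$. This is a power series ring, and $\cS$ is free over it. A {\it lattice pair} is a pair $(M,M')$ of finitely generated free $Z$-modules with $M\supset M'\supset FM$. A morphism is a $Z$-linear map respecting both members. Define
\[ \Lambda_f=(\cS,f\cS),\qquad \Lambda=\bigoplus_{f\in\mathcal F}\Lambda_f,\qquad \cA=\End(\Lambda). \]
The group $\Gamma$ acts semilinearly on $\Lambda$, permuting the summands, and so acts on $\cA$. The next proposition will be applied to two different algebras.

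\begin{proposition} \label{prop model}
Let $G=G_0\rtimes\Gamma$, $\Phi$ and $y$ be as above, and let $\Sigma$ be any finite $G$-stable set of linear hyperplanes containing $\Phi$. Let $\mathbb A$ be an algebra. Suppose that the $P_C$ are $(\mathbb A,\cS)$-bimodules, free of finite rank over $\cS$, which satisfy (P1)--(P4) with $\mathbb A$ in place of $\HH$. Fix $P=P_{C_+}$ with $f_{C_+}=1$.

Then the $g$-semilinear $\mathbb A$-automorphisms of $P$, for $g\in\Gamma$, form an extension of $\Gamma$ by $\cS^\times$. Its class is given by a cocycle $\kappa$ with values in $\CC^\times$, and $\End_{\mathbb A}(\bigoplus_CP_C)$ is Morita equivalent to $\cA\rtimes\CC[\Gamma,\kappa]$.
\end{proposition}

\begin{proof}
{\bf Step 1: Semilinear automorphisms.}
No member of $\Phi$ separates $C_+$ from $gC_+$. By (P2) and (P3), $P$ has a $g$-semilinear automorphism $N_g$ for each $g\in G$. These are linearly independent over $\cK$, by Dedekind's argument. So by (P1) they form a basis of $\mathcal E=\cK\otimes_\cS\End_{\mathbb A}(P)$. In particular, every $\cK$-linear $\mathbb A$-endomorphism of $P\otimes_\cS\cK$ is a scalar, and $N_g$ is unique up to $\cS^\times$.

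We have $\cS^\times=\CC^\times\times(1+\fm)$, and $1+\fm$ is uniquely divisible. So we may choose the $N_g$ with $N_gN_h\in\CC^\times N_{gh}$. Let $s\in G_0$ be a reflection with root $a$. By (P4), $N_s$ is a scalar modulo $a$. The square of this scalar is constant, so it is constant. We rescale so that $N_s\equiv1$ modulo $a$.

These $N_s$ act trivially on $P/\fm P$. So the group they generate meets $\CC^\times$ trivially and is a copy of $G_0$. Moreover $N_gN_sN_g^{-1}=N_{gsg^{-1}}$. Therefore
\[ \mathcal E=(\cK\rtimes G_0)\rtimes\CC[\Gamma,\kappa],\qquad \cK\rtimes G_0=\End_{\Frac Z}(\cK). \]

{\bf Step 2: Lattices.}
Embed each $P_C$ in $P$ by composing the maps of (P3) along a minimal gallery from $C$ to $C_+$. Let $\fp$ be a prime of $\cS$ of height one. If $f_C\notin\fp$, then $(P_C)_\fp=P_\fp$. If $f_C\in\fp=(x_H)$, then
\[ x_HP_\fp\subsetneq(P_C)_\fp\subsetneq P_\fp . \]
Two isomorphic sub-bimodules in this position differ by a scalar, by Step 1, and so are equal. By (P3), chambers on the same side of $H$ give isomorphic bimodules at $\fp$.

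A free $\cS$-module is the intersection of its localizations at primes of height one. So the image of $P_C$ depends only on $f=f_C$, and we call it $P_f$. The same argument and (P2) give $N_gP_f=P_{gf}$. The elements $FN_g$ map $P_f$ into $P_{f'}$. Hence (P1) gives
\[ \Hom_{\mathbb A}(P_f,P_{f'})=\bigcap_\fp\cN_\fp(f,f'),\qquad \cN_\fp(f,f')=\{\varphi\in\mathcal E:\varphi P_f\subset(P_{f'})_\fp\}. \]

{\bf Step 3: Computation at $\fp$.}
Let $G_\fp$ be the group of elements of $G$ acting trivially on $\cS/\fp$. Either $G_\fp=1$, or $G_\fp=\{1,s\}$ for a reflection $s$ whose root $a$ generates $\fp$.

The set $\cN_\fp(f,f')$ is a module over $\cS_\fp\otimes_\CC\cS$, acting by left and right multiplication. This ring acts on $\cK N_g$ through $p\otimes q\mapsto p\,g(q)$. The kernels of these homomorphisms for $g$ and $h$ are comaximal unless $G_\fp g=G_\fp h$. So $\cN_\fp(f,f')$ is the direct sum of its parts supported on the cosets $G_\fp g$. Since $\cN_\fp(f,f')=\cN_\fp(gf,f')N_g$, it suffices to find the part supported on $G_\fp$. We claim that it is
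\begin{equation} \label{eq local}
\begin{array}{ll}
\cS_\fp\cap(f'/f)\cS_\fp & \mbox{if } G_\fp=1,\\
\cS_\fp\oplus\cS_\fp N_s & \mbox{if } G_\fp=\{1,s\},\ s\notin G_0,\\
\cS_\fp\oplus\cS_\fp\, a^{-1}(N_s-1)\quad & \mbox{if } G_\fp=\{1,s\},\ s\in G_0.
\end{array}
\end{equation}
The first line follows from Step 2. In the other two cases $F\notin\fp$, so both lattices localize to $P_\fp$. The displayed operators preserve $P_\fp$, and we only need them to be independent modulo $a$. In the second line this is (P4). In the third line, $a^{-1}(N_s-1)$ sends $au$ to $-2u$ modulo $a$, whereas $1$ sends it to $0$.

Now consider the set $\cN^0_\fp(f,f')$ of $\varphi\in\cK\rtimes G_0$ with $\varphi(\cS)\subset\cS_\fp$ and $\varphi(f\cS)\subset f'\cS_\fp$. The same argument applies, with $G_\fp\cap G_0$ in place of $G_\fp$. It gives the first line of (\ref{eq local}) when this group is trivial, and the third line otherwise. Hence $\cN_\fp(f,f')=\bigoplus_{g\in\Gamma}\cN^0_\fp(gf,f')N_g$. Intersecting over $\fp$, we get
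\[ \Hom_{\mathbb A}(P_f,P_{f'})=\bigoplus_{g\in\Gamma}\Hom(\Lambda_{gf},\Lambda_{f'})N_g . \]
Thus $\End_{\mathbb A}(\bigoplus_fP_f)=\cA\rtimes\CC[\Gamma,\kappa]$.
\end{proof}

\begin{corollary} \label{cor model}
For every $R$, $k$ and $\xi$, the block $\cT_\fb$ is equivalent to the category of finite-dimensional right $\cA\rtimes\CC[\Gamma,\kappa]$-modules. This algebra has center $\cS^G$. In particular $\cT_\fb$ is indecomposable.
\end{corollary}

\begin{proof}
Combine Section \ref{ss gen} and Proposition \ref{prop model}. The algebra is an order over the normal domain $\cS^G$ in a matrix algebra over $\mathcal E$, and $\mathcal E$ has center $\cK^G$.
\end{proof}

\section{Tempered blocks as blocks of graded Hecke algebras} \label{s hecke}

From now on $\xi=\re$. We keep the notation of Section \ref{s end}. Then $\sigma$ is a discrete series and $\nu\in\ii L_0$, and we take $y=\mathrm{Im}\,\nu$.

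\subsection{Changing the parameters}
A real-linear automorphism $\ell$ of $\CC$ acts on $V=\CC\otimes_\RR V_0$ and commutes with $W$. The next lemma is a variant of the argument behind the reduction theorems in \cite{Lu}.

\begin{lemma} \label{lem transport}
There is an equivalence from finite-dimensional $\HH(k)$-modules to finite-dimensional $\HH(\ell k)$-modules which replaces each weight $\lambda$ by $\ell\lambda$, keeping multiplicities.
\end{lemma}

\begin{proof}
For a $W$-orbit $O$, let $\widehat S_O$ be the product of the completions of $S(V)$ at its points. By (\ref{eq embed}), the completion of $\HH(k)$ at $O$ is the subalgebra of $\Frac\widehat S_O\rtimes W$ generated by $\widehat S_O$ and the elements $(\alpha-k_\alpha)\alpha^{-1}(s_\alpha-1)$.

The translations $v-\langle v,\lambda\rangle\mapsto v-\langle v,\ell\lambda\rangle$ give a $W$-equivariant isomorphism $\widehat S_O\rightarrow\widehat S_{\ell O}$. Since $\langle\alpha,\ell\lambda\rangle=\ell\langle\alpha,\lambda\rangle$, it sends $\alpha$ and $\alpha-k_\alpha$ to unit multiples of $\alpha$ and $\alpha-\ell k_\alpha$. So it identifies the two completed algebras.
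\end{proof}

\begin{lemma} \label{lem ds}
Assume that $R$ spans $V$, and let $\gamma$ be a weight of an irreducible discrete series $\sigma$ of $\HH(k)$.
\begin{enumerate}
\item If $k$ takes values in $c\RR$ with $c\notin\ii\RR$, then $\gamma\in cV_0$.
\item For any $k$, the algebra $\HH(\re k)$ has an irreducible discrete series with central character $W\re\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $t\neq0$, define $\ell_t$ by $\ell_t(c)=c$ and $\ell_t(\ii)=t\ii$, where we take $c=1$ for (2). The map $\ell_t$ preserves real parts. So Lemma \ref{lem transport} turns $\sigma$ into an irreducible discrete series $\sigma_t$ of $\HH(\ell_tk)$ with weight $\gamma_t=\ell_t\gamma$.

In (1) we have $\ell_tk=k$. By Theorem \ref{thm chan}(4), $\gamma_t$ takes finitely many values. This forces $\gamma\in cV_0$.

For (2), put $\ell_0=\re$. Let $W^-$ be the set of $w$ such that $w\gamma_0$ is a strictly negative combination of $\Pi$. Choose $v\in V$ separating the points of $W\gamma_0$, and put
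\[ p_t=\prod_{w\in W^-}(v-\langle v,w\gamma_t\rangle)^{\dim\sigma}. \]
Let $A_t$ be the quotient of $\HH(\ell_tk)$ by the central character $W\gamma_t$. Since $S(V)$ is free over $S(V)^W$, the $A_t$ have a common finite basis, with structure constants polynomial in $t$. For $t\neq0$, the element $p_t$ kills $\sigma_t$, so it generates a proper two-sided ideal of $A_t$. This is a closed condition on $t$. Hence $p_0$ kills some irreducible $A_0$-module. All weights of that module lie in $W^-\gamma_0$.
\end{proof}

\subsection{The $\mu$-functions on the imaginary axis}
Let $R_H^\circ$ be the irreducible component of $R_H$ which is not contained in $R_J$.

\begin{proposition} \label{prop mu}
For $H\in\Sigma$, exactly one of the following holds on $\ii\RR$:
\begin{enumerate}
\item[(a)] $\mu_H$ has no zeros and no poles;
\item[(b)] $\mu_H$ has a double pole at $0$, and no other poles or zeros;
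\item[(c)] $\mu_H$ has a double pole at $0$, two simple zeros $\pm z_H$ with $z_H\in\ii\RR_{>0}$, and no other poles or zeros.
\end{enumerate}
Case (c) does not occur if $k(R_H^\circ)\subset c\RR$ for some $c\notin\ii\RR$.
\end{proposition}

\begin{proof}
The pair $(J,\sigma\otimes\CC_{\nu'})$ is discrete for every $\nu'\in\ii L_0$. By (\ref{eq orders}) and Lemma \ref{lem even}, the order of $\mu_H$ is $0$ or $-2$ at the origin, and $0$ or $1$ at other points of $\ii\RR$. Since $\mu_H$ is even, it remains to show that the sum of these orders is at most $0$.

The numerator and denominator of (\ref{eq mu}) are products of factors $b+b'z$ with $b'\in\RR^\times$. Such a factor has a zero on $\ii\RR$ if and only if $\re b=0$. So the sum in question is the order at $0$ of the function (\ref{eq mu}) formed with $\re k$ and $\re\gamma$. By Lemma \ref{lem ds}(2), that is a $\mu$-function for $\HH(\re k)$. Its order at $0$ is therefore $0$ or $-2$.

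For the last assertion, write $\sigma$ as a tensor product over the components of $R_J$. Each component is contained in $R_H^\circ$ or orthogonal to it. By Lemma \ref{lem ds}(1), $\langle\alpha,\gamma\rangle\in c\RR$ for $\alpha\in R_H^\circ$. So all zeros of $\mu_H$ lie on $c\RR$.
\end{proof}

\subsection{The reduction theorem} \label{ss reduction}
Let $R'$ be the set of the vectors $\pm a_H$ with $H$ in case (b) or (c). Put $k'(\pm a_H)=1$ in case (b), and $k'(\pm a_H)=z_H$ in case (c). Consider the group $G$ of the pair $(J,\sigma\otimes\CC_0)$. It contains the reflections in $R'$ by (\ref{eq orders}), and it preserves $(R',k')$ by Lemma \ref{lem even}. So $R'$ is a root system in $L_0$, with a reflection group $W'$ and a parameter function $k'$. Let $\HH'$ be its graded Hecke algebra.

Return to the pair $(J,\delta)$. The stabilizer of $\nu$ in $W'$ is $G_0$. Choose a dominant chamber $C_+$ for $R'$ whose closure contains $y$. The group $G_0$ acts simply transitively on such chambers, so we may take $\Gamma$ to be the stabilizer of $C_+$ in $G$. Then $\Gamma$ acts on $\HH'$ by diagram automorphisms.

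\begin{theorem} \label{thm hecke}
Let $R$ and $k$ be arbitrary, let $\xi=\re$, and let $\kappa$ be as in Corollary \ref{cor model}. Put $\mathbb A=\HH'\rtimes\CC[\Gamma,\kappa^{-1}]$. Then $\cT_\fb$ is equivalent to the category of finite-dimensional $\mathbb A$-modules with all weights in $W'\nu$. The equivalence identifies $\Ext^*_\HH$ with $\Ext^*_{\mathbb A}$.
\end{theorem}

\begin{proof}
Apply Section \ref{s end} to $\HH'$, the zero charge and the pair $(\emptyset,\CC_\nu)$. The $\mu$-functions are $1-k'(a_H)^2z^{-2}$. By Proposition \ref{prop mu}, they have the same orders on $\ii\RR$ as the $\mu_H$. So we obtain bimodules $P'_C$, indexed by the chambers of $R'$, which satisfy (P1)--(P4) for the same $\Phi$ and $G_0$, with $G$ replaced by $G_0$.

Put $\widetilde P_C=\mathbb A\otimes_{\HH'}P'_C$. For $C=w^{-1}C_+$, this is $\mathbb A\otimes_{S(L)}w\cS$, and it represents the generalized weight space of weight $w\nu$. As in Section \ref{ss gen}, the category in the theorem is that of finite-dimensional right modules of $\End_{\mathbb A}(\bigoplus_C\widetilde P_C)$.

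We check (P1)--(P4) for the $\widetilde P_C$ and $G$. Property (P1) holds because $G$ is the stabilizer of $\nu$ in $W'\rtimes\Gamma$. Property (P3), and (P2) and (P4) for elements of $G_0$, are induced from $\HH'$. For $g\in\Gamma$, let $T_g$ be the basis element of $\CC[\Gamma,\kappa^{-1}]$. Then
\[ N_g:h\otimes p\mapsto hT_g^{-1}\otimes g(p) \]
is a $g$-semilinear isomorphism $\widetilde P_C\rightarrow\widetilde P_{gC}$. This gives (P2), and $N_gN_{g'}=\kappa(g,g')N_{gg'}$ on $\widetilde P_{C_+}$.

Finally, let $s=g_0g$ be a reflection, with $g_0\in G_0$ and $1\neq g\in\Gamma$. A $g_0$-semilinear automorphism induced from $P'_{C_+}$ preserves the summands $T_{g'}\otimes P'_{C_+}$ of $\widetilde P_{C_+}$, whereas $N_g$ permutes them freely. So their composite is not a scalar modulo the root of $s$. This gives (P4).

By Proposition \ref{prop model}, both categories are described by $\cA\rtimes\CC[\Gamma,\kappa]$. The assertion on $\Ext$-groups follows from Proposition \ref{prop blocks}(3) for $\HH$, and from the Artin--Rees lemma for $\mathbb A$.
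\end{proof}

\section{Extensions of tempered modules} \label{s ext}

In this section, we decide when all tempered blocks are of $R$-group type. Passing between left and right modules only inverts the cocycle, so we may work with the algebra of Corollary \ref{cor model}.

\subsection{Two criteria}
For a lattice pair $N$, let $\add N$ be the class of direct summands of finite sums of copies of $N$.

Suppose that $Z=\widetilde\cS^{\,\fR_0}$ for a real reflection group $\fR_0$ acting linearly on a power series ring $\widetilde\cS$. Suppose also that $F=\Delta^2$ up to a scalar, where $\Delta$ is the product of the positive roots of $\fR_0$. Then $\widetilde\Lambda=(\widetilde\cS,\Delta\widetilde\cS)$ is a lattice pair, and
\begin{equation} \label{eq skew}
\End(\widetilde\Lambda)=\widetilde\cS\rtimes\fR_0 .
\end{equation}
Indeed, by Step 3 of the proof of Proposition \ref{prop model}, it suffices to check this at the prime generated by a root $a$. There an operator $p+qa^{-1}(s_a-1)$ preserves the ideal $(a)$ if and only if $a$ divides $q$. So if $\add\Lambda=\add\widetilde\Lambda$, then $\cA$ is Morita equivalent to $\widetilde\cS\rtimes\fR_0$.

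\begin{lemma} \label{lem indep}
If the vectors $a_H$ with $H\in\Phi$ are linearly independent, then $\cT_\fb$ is of $R$-group type. One can take $\fR=\{\pm1\}^r\rtimes\Gamma$, where $r$ is the number of $G_0$-orbits in $\Phi$.
\end{lemma}

\begin{proof}
Let $\Phi_1,\ldots,\Phi_r$ be the orbits. Put $F_j=\prod_{H\in\Phi_j}x_H$, and $F_I=\prod_{j\in I}F_j$ for $I\subset\{1,\ldots,r\}$. A reflection in $G_0$ either fixes all the $a_H$ with $H\in \Phi$, or transposes two of them and fixes the orthogonal complement of their total span. So $G_0$ is the product of the symmetric groups of the $\Phi_j$ and a reflection group on that complement. Hence $F_1,\ldots,F_r$ are part of a regular system of parameters of $Z$.

Take $\widetilde\cS=Z[\sqrt{F_1},\ldots,\sqrt{F_r}]$ and $\fR_0=\{\pm1\}^r$. The isotypic components of $\widetilde\Lambda$ are the $2^r$ pairs $(Z,F_IZ)$. By linear independence, each $F_I$ lies in $\mathcal F$. So these pairs lie in $\add\Lambda$.

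Conversely, we show that each $\Lambda_f$ is a sum of such pairs. By the product decomposition we may assume that $r=1$ and $f\neq1$. Then $\cS/f\cS$ is a maximal Cohen--Macaulay module over the regular local ring $Z/FZ$, so it is free. Hence $\cS/F\cS\rightarrow\cS/f\cS$ splits over $Z/FZ$. Lift a basis adapted to the splitting to a $Z$-basis of $\cS$. This writes $\Lambda_f$ as a sum of copies of $(Z,Z)$ and $(Z,FZ)$.

Thus $\add\Lambda=\add\widetilde\Lambda$. The group $\Gamma$ acts faithfully on $Z$ and permutes the $F_j$. Let it act on $\widetilde\cS$ by permuting the square roots. Then the Morita bimodule $\Hom(\Lambda,\widetilde\Lambda)$ is $\Gamma$-equivariant. So $\cA\rtimes\CC[\Gamma,\kappa]$ is Morita equivalent to $\widetilde\cS\rtimes\CC[\fR,\kappa]$. Finally $\widetilde\cS=\widehat S(E)$, where $E$ is an $\fR$-stable lift of the cotangent space.
\end{proof}

The next proof uses an argument of Auslander \cite{Aus}; compare the general theory of two-dimensional orders in \cite{RV}.

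\begin{lemma} \label{lem two}
If $d\leq2$, then $\cT_\fb$ is of $R$-group type.
\end{lemma}

\begin{proof}
By Lemma \ref{lem indep}, we may assume that $d=2$ and $|\Phi|\geq3$. The $a_H$ with $H\in\Phi$ are the roots $a\in R'$ with $\langle a,\nu\rangle=k'(a)$. A line meets the unit circle at most twice, so each $W'$-orbit contains at most two of them. Hence $R'$ is of type $I_2(2m)$, and one of its two orbits contains two such roots. In this type every root is fixed by a reflection, so some reflection in $W'$ interchanges these two roots. It fixes $\nu$. Since $\nu\neq0$, the group $G=G_0$ has order two.

In suitable coordinates we now have $Z=\CC[[x,z^2]]$ and $F=F_1F_2$, where
\[ F_1=x^2-c_1z^2,\qquad F_2=x\ \mbox{ or }\ F_2=x^2-c_2z^2, \]
with $c_1,c_2$ nonzero and distinct. In the first case $F_1,F_2$ are coordinates of $Z$, and we take $\fR_0$ of type $A_1\times A_1$. In the second case, rescale $F_1,F_2$ so that $F_1+F_2=x^2$. The substitution
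\[ x=u^2+v^2,\qquad F_1=(2uv)^2,\qquad F_2=(u^2-v^2)^2 \]
identifies $Z$ with the invariants of $\fR_0=W(B_2)$ in $\CC[[u,v]]$. In both cases (\ref{eq skew}) applies.

Let $N$ be $\Lambda$ or $\widetilde\Lambda$. Then $\End(N)$ has global dimension $2$; for $\Lambda$ this follows from Section \ref{ss gen}, as $\Gamma=1$. Also $N_0=(Z,Z)\oplus(Z,FZ)$ lies in $\add N$; for $\widetilde\Lambda$ take the sign and trivial isotypic components. The functor $\Hom(N_0,-)$ sends $(M,M')$ to $M'\oplus M$ and embeds lattice pairs fully into $\End(N_0)$-modules. It sends $N$ to a generator. So $\Hom(N,-)$ is fully faithful as well.

For any lattice pair $N'$, the $Z$-module $\Hom(N,N')$ is reflexive, hence free. Dividing it by a regular system of parameters of $Z$ raises its projective dimension over $\End(N)$ by $2$. So it is projective, and $N'\in\add N$. Hence $\add\Lambda=\add\widetilde\Lambda$.
\end{proof}

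\subsection{The exact range of parameters}

\begin{theorem} \label{thm R}
Let $R$ and $k$ be arbitrary and let $\xi=\re$. All blocks $\cT_\fb$ are of $R$-group type if and only if (\ref{eq star}) holds.
\end{theorem}

\begin{proof}
{\bf Step 1: Sufficiency.}
If $\HH$ is a tensor product of graded Hecke algebras, then the algebra $B$ of a block is the completed tensor product of algebras of blocks of the factors. For $R=\emptyset$ we have $B=\cS$. So we may assume that $R$ is irreducible and spans $V$. By Lemma \ref{lem two} we may also assume that $d\geq3$. We verify the hypothesis of Lemma \ref{lem indep}, using the last assertion of Proposition \ref{prop mu}.

If $W$ is transitive on $R$, then $k$ is a constant outside $\ii\RR\setminus\{0\}$, and $\Phi=\emptyset$. The remaining Coxeter types are $B_n$ and $F_4$.

In type $B_n$, condition (\ref{eq star}) concerns the roots $\pm e_p\pm e_q$. The space $L_0$ has an orthogonal basis $b_1,\ldots,b_d$, where $b_j$ is the sum of the coordinate vectors in the $j$-th type $A$ block of $J$, blocks of size one included. If $a_H$ is not proportional to some $b_j$, then $R_H^\circ$ is the type $A$ system joining two such blocks, and $H\notin\Phi$. So the $a_H$ with $H\in\Phi$ are pairwise orthogonal.

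In type $F_4$, condition (\ref{eq star}) concerns both parameters, and $|J|\leq1$. If $H\in\Phi$, then $k$ is not constant on $R_H^\circ$. So $J=\{\alpha\}$ and $R_H$ has type $B_2$. Then $a_H$ is proportional to a root in $W\alpha$ orthogonal to $\alpha$. The orbit $W\alpha$ is a system of type $D_4$, so these roots form a system of type $3A_1$. Again the $a_H$ with $H\in\Phi$ are pairwise orthogonal.

{\bf Step 2: Necessity.}
Let $\alpha\in\Pi$ have two neighbours $\beta_1,\beta_2$, and let $k_\alpha\in\ii\RR\setminus\{0\}$. Choose $\nu\in\ii V_0$ orthogonal to $\beta_1$ and $\beta_2$, with $\langle\beta,\nu\rangle=k_\alpha$ for all other $\beta\in\Pi$. Consider the block of $(\emptyset,\CC_\nu)$. Then $G=\langle s_{\beta_1}\rangle\times\langle s_{\beta_2}\rangle$, and $\alpha^\perp\in\Phi$.

Write $\alpha-k_\alpha=x+p+q$. Here $p,q$ are nonzero multiples of $\beta_1,\beta_2$, and $x\in\fm\setminus\fm^2$ is $G$-invariant and of degree one. Then $F$ is divisible by
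\[ F_1=\prod(x\pm p\pm q)=u^2-v^2z,\qquad u=x^2+p^2-q^2,\quad v=2x,\quad z=p^2 . \]
The elements $u,v,z$ are part of a regular system of parameters of the center $\cS^G$, and $F_1$ is prime in $\cS^G$. Every composite $\Lambda_1\rightarrow\Lambda_F\rightarrow\Lambda_1$ lies in $F\End(\Lambda_1)$. Hence the fibre of $\cA\rtimes\CC[\Gamma,\kappa]$ at the prime $(F_1)$ is not a simple algebra.

Suppose that the block is of $R$-group type. Then $\cA\rtimes\CC[\Gamma,\kappa]$ is Morita equivalent to $\widehat S(E)\rtimes\CC[\fR,\kappa]$, since both algebras are complete. So $\widehat S(E)^\fR\cong\cS^G$ is regular, and $\fR$ is a complex reflection group. At an unramified prime, the fibre is a crossed product of a Galois algebra, hence simple. So $(F_1)$ is the image of an $\fR$-orbit of mirrors.

Let $\fR_1$ be the normal subgroup generated by the reflections in all other mirrors. It is proper, since the product of the linear forms defining our orbit is invariant under $\fR_1$ but not under $\fR$. The group $\fR/\fR_1$ acts on the power series ring $\widehat S(E)^{\fR_1}$ with regular invariants. So it is a nontrivial reflection group in suitable coordinates. It is unramified at all primes of height one except $(F_1)$. Thus $F_1$ is its reduced discriminant.

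The derivations preserving the discriminant ideal of a complex reflection group form a free module \cite[Section 6.3]{OT}. This module is a second syzygy of the quotient of $\cS^G$ by $F_1$ and its partial derivatives. So $\cS^G/(u,vz,v^2)$ has projective dimension at most $2$. This is impossible, because it has the associated prime $(u,v,z)$ of height $3$.
\end{proof}

\subsection{Computation of $\mathrm{Ext}$-groups}

\begin{corollary} \label{cor ext}
Assume (\ref{eq star}), and let $X,Y$ be irreducible tempered $\HH$-modules. If they lie in different blocks, then $\Ext^*_\HH(X,Y)=0$. If $X=X_\rho$ and $Y=X_{\rho'}$ lie in the same block, then $\dim E=d$ and
\[ \Ext^i_\HH(X,Y)\cong\Hom_{\CC[\fR,\kappa]}(\wedge^iE\otimes\rho,\rho'),\qquad \DD_\xi X\cong X_{\wedge^dE\otimes\rho}. \]
\end{corollary}

\begin{proof}
By Proposition \ref{prop blocks} and Theorem \ref{thm R}, we may compute over $\widehat S(E)\rtimes\CC[\fR,\kappa]$. The Koszul complex $\widehat S(E)\otimes\wedge^*E\otimes\rho$ is a minimal projective resolution of $\rho$. This gives the $\Ext$-groups. Corollary \ref{cor top} gives the other assertions.
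\end{proof}

If $k$ is real, then $\Phi=\emptyset$ by Proposition \ref{prop mu}. In that case $\fR=G/G_0$ is the $R$-group defined by the poles of the $\mu$-functions, and $E$ is the cotangent space of $\cS^{G_0}$, as in \cite{OS2}. This now includes the types $H_3$, $H_4$ and $I_2(m)$. For complex $k$, the extra factor $\{\pm1\}^r$ in Lemma \ref{lem indep} is needed.

\begin{example} \label{ex B2}
Let $R$ have type $B_2$, with $k(\pm e_1\pm e_2)=2$ and $k(\pm e_j)=1+\ii$. Let $J=\{e_1-e_2\}$, and let $\delta$ be the one-dimensional $\HH_J$-module of weight $(-1+\ii,1+\ii)$. Then $d=1$ and $G=1$. At $\nu$, the factor of (\ref{eq mu}) belonging to $e_2$ has a simple zero, and the other two factors are finite and nonzero. So $|\Phi|=1$, and $\fR=\{\pm1\}$ acts on $E=\CC$ by the sign. The block has two irreducible modules $X_+$ and $X_-$, which $\DD_\xi$ interchanges, and
\[ \Ext^1_\HH(X_\pm,X_\mp)\cong\CC,\qquad \Ext^1_\HH(X_\pm,X_\pm)=0. \]
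The module $\Ind_J\delta$ is a non-split extension of one by the other.
\end{example}

\end{document}
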